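\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\Ha}{\mathbb H}
\newcommand{\K}{\mathbb K}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}
\title[Slope problem in the unit ball]{The slope problem for algebraic holomorphic semigroups in the unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Trajectories of a parabolic semigroup need not reach the Denjoy--Wolff point with a definite slope. We solve the slope problem, in every dimension, for all algebraic self-maps of the unit ball and all semigroups with an algebraic generator. The rate of convergence is a rational power of time, and the slope either exists or oscillates periodically in the logarithm of time. Both cases occur. For rational data, and for data smooth at the Denjoy--Wolff point, the slope exists and the rate is $t^{-1/2}$, $t^{-1}$ or $t^{-2}$.
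\end{abstract}

\maketitle

\section{Introduction}

By a \textsl{semigroup} in the unit ball $\B\subset\C^n$ we mean a family $(\varphi_t)_{t\in I}$ of holomorphic self-maps of one of two kinds. In the \textsl{discrete} case $I=\{0,1,2,\dots\}$ and the $\varphi_t$ are the iterates of $\varphi_1$. In the \textsl{continuous} case $I=[0,+\infty)$ and $(\varphi_t)$ is the forward flow of a holomorphic vector field, its \textsl{generator}. The basic theory can be found in \cite{Abate,RS}.

If $\varphi_1$ has no fixed point, all trajectories converge to one point $\tau\in\partial\B$, the \textsl{Denjoy--Wolff point}. By Julia's lemma, the function $h(x):=(1-|x|^2)/|1-\la x,\tau\ra|^2$ does not decrease along trajectories. The semigroup is \textsl{parabolic} if $\inf_\B (h\circ\varphi_1)/h=1$. The approach to $\tau$ is described by
\[
1-\la\varphi_t(x),\tau\ra .
\]
Its modulus is the \textsl{rate} of convergence. The limit points of its argument as $t\to+\infty$ form the \textsl{set of slopes} of the trajectory, a subset of $[-\pi/2,\pi/2]$.

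The \textsl{Parabolic Slope Conjecture} asserted that, in the disc, this set is one point, common to all trajectories. It was disproved by Contreras, D\'{\i}az-Madrigal and Gumenyuk \cite{CDG} and by Betsakos \cite{Betsakos}. For discrete semigroups a counterexample goes back to Wolff, see \cite{CCR}. Every closed subinterval is now known to be a set of slopes \cite{Kelgiannis,CCR}, and non-tangential convergence has been characterized through the Koenigs domain \cite{BCDGZ}. It remains to understand for which natural classes of semigroups the conjecture is true, especially when $n\ge2$ and the Riemann map is unavailable. The closest results known to us are the following.
\begin{itemize}
\item In the disc, the slope exists if the map or the generator has a suitable expansion at $\tau$. For smooth data the rate is $t^{-1}$ or $t^{-1/2}$. See \cite{BS,ES,EJ}.
\item In the ball, linear fractional semigroups have explicit normal forms \cite{BCD}. Bayart \cite{Bayart1,Bayart2} studied the iterates of smooth parabolic maps under further assumptions on their Taylor expansion, and Ostapyuk \cite{Ostapyuk} related the mode of approach to the hyperbolic step.
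\end{itemize}

Call a semigroup \textsl{algebraic} (resp.\ \textsl{rational}) if the components of $\varphi_1$ in the discrete case, or of the generator in the continuous case, are algebraic (resp.\ rational) functions. No regularity at $\tau$ is implied: for $n\ge2$, a rational self-map may have a point of indeterminacy at $\tau$. Our main result gives the asymptotics of every trajectory of every algebraic parabolic semigroup.

\begin{theorem}\label{T1}
Let $(\varphi_t)$ be an algebraic parabolic semigroup in $\B$. Then there are a rational number $\alpha>0$, constants $c\in\C\setminus\{0\}$, $\theta\in\R\setminus\{0\}$, $\mu\in\partial\D\setminus\{1\}$, and a holomorphic function $A\colon\B\to\D$ such that, for every $x\in\B$,
\begin{equation}\label{main}
t^{\alpha}\bigl(1-\la\varphi_t(x),\tau\ra\bigr)=c\,\frac{1-\mu A(x)t^{i\theta}}{1-A(x)t^{i\theta}}+o(1)\qquad(t\to+\infty).
\end{equation}
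The function $A$ satisfies $A\circ\varphi_t=A$, and it is either identically zero or non-constant.
\end{theorem}

Thus the rate is always comparable to $t^{-\alpha}$. If $A(x)=0$, the slope is $\arg c$. Otherwise the set of slopes is the non-degenerate interval of arguments of a circle. In particular, an algebraic semigroup can violate the conjecture only if it has a non-constant bounded holomorphic first integral. In the two most familiar classes this violation never happens, and only three rates occur, whatever the dimension.

\begin{theorem}\label{T2}
Let $(\varphi_t)$ be a parabolic semigroup in $\B$. Suppose that
\begin{enumerate}
\item[(a)] $(\varphi_t)$ is rational, or
\item[(b)] $\varphi_1$ agrees with a holomorphic polynomial map up to $O(|x-\tau|^4)$ as $x\to\tau$.
\end{enumerate}
Then there are $\alpha\in\{\frac12,1,2\}$ and $c\ne0$ such that $t^\alpha(1-\la\varphi_t(x),\tau\ra)\to c$ for every $x\in\B$. In particular, the Parabolic Slope Conjecture holds for $(\varphi_t)$.
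\end{theorem}

By Gronwall's inequality, (b) holds if the generator vanishes at $\tau$ and has such an expansion. The last theorem shows that the oscillating term in \eqref{main} is needed.

\begin{theorem}\label{T3}
For every $n\ge2$ there are algebraic parabolic semigroups in $\B$, both discrete and continuous, with $A\not\equiv0$.
\end{theorem}

The main difficulty is that trajectories may run along the singular set of the map, very close to the boundary. We control them by non-oscillating curves, obtained from a fixed point argument over a field of Hahn series. Several ideas are borrowed. Perturbing a self-map to create fixed points is Wolff's classical device. Puiseux series were used to shadow orbits of non-expanding maps by Bewley and Kohlberg \cite{BK}, for stochastic games. Trees attached to hyperbolic spaces over valued fields come from \cite{MS}. To pass from series to functions we use a theorem of Aschenbrenner, van den Dries and van der Hoeven \cite{ADH2}, stated below.

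\section{Proof of the main result}

We use the Cayley transform to identify $\B$ with the Siegel domain
\[
\Ha:=\{x=(z,w)\in\C\times\C^{n-1}:\ h(x)=\Re z-|w|^2>0\}.
\]
Here $\tau$ becomes $\infty$, the origin becomes $o:=(1,0)$, and $1-\la x,\tau\ra=2/(z+1)$. Put $\rho(x,x'):=z+\overline{z'}-2\la w,w'\ra$, so that
\begin{equation}\label{rho}
\Re\rho(x,x')=h(x)+h(x')+|w-w'|^2 .
\end{equation}
Let $d$ be the Kobayashi distance and $C:=\cosh d$. Then
\[
C(x,x')=\frac{|\rho(x,x')|}{2\sqrt{h(x)h(x')}}\ \text{ in }\Ha,\qquad
C(x,x')=\frac{|1-\la x,x'\ra|}{\sqrt{(1-|x|^2)(1-|x'|^2)}}\ \text{ in }\B .
\]
The dilations $D_\lambda(z,w):=(\lambda z,\sqrt\lambda\,w)$, $\lambda>0$, are automorphisms, and $E:=(z,w/2)$ generates $(D_{e^s})$. The Heisenberg translations $(z,w)\mapsto(z+2\la w,a\ra+|a|^2,w+a)$ are automorphisms preserving $\rho$ and $h$. For $y\in\overline\Ha\subset\C^n$ put $b_y(x):=|\rho(x,y)|^2/h(x)$. By \eqref{rho}, the sublevel sets of $b_y$ are bounded in $\C^n$. We write $X$ for the generator in the continuous case and for $\varphi_1-\mathrm{id}$ in the discrete case, in the coordinates of $\Ha$.

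Algebraic holomorphic maps on $\B$ are semialgebraic. We freely use the Tarski--Seidenberg principle, semialgebraic choice and Puiseux expansions \cite{BCR}. In particular, a semialgebraic function of $t$ grows at most polynomially, and a bounded one satisfies $u(t)=u(\infty)+O(t^{-\beta})$ and $u'(t)=O(t^{-1-\beta})$. Throughout, $\beta$ is a small positive number which may decrease from line to line.

The proof rests on the following statement, which we establish at the end of the section.

\medskip
\noindent\textbf{Claim:} \textit{Let $G_k\colon\B\to\B$, $k\in[1,+\infty)$, be maps that do not increase $d$, with $(k,x)\mapsto G_k(x)$ semialgebraic. Let $(x_k)$ be a sequence with $\sum_k d(x_{k+1},G_k(x_k))<\infty$ and $d(x_k,o)=O(\log k)$. Then:
\begin{enumerate}
\item[(i)] $\log h(x_k)/\log k$ converges;
\item[(ii)] either $d(x_k,o)\to\infty$, or there is a semialgebraic curve $u(k)$, converging to a point of $\B$, such that $d(G_k(u(k)),u(k))=O(k^{-1-\beta})$.
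\end{enumerate}}

\step{Step 1. The exponent.}
For $s>0$ consider the map $D_{e^{-s}}\circ\varphi_1$, resp.\ the semigroup generated by $X-sE$. Recall that generators form a convex cone \cite{RS}. Since $(\varphi_t)$ is parabolic, the perturbed dynamics decreases $h$ somewhere. Hence it has an interior fixed point or a Denjoy--Wolff point other than $\infty$. By the lemmas of Schwarz and Julia, there is $y_s\in\overline\Ha$ with
\begin{equation}\label{wolff}
b_{y_s}\circ D_{e^{-s}}\circ\varphi_1\le b_{y_s},\qquad\text{resp.}\qquad db_{y_s}(X-sE)\le0 .
\end{equation}
Choose $y_s$ semialgebraic in $e^s$, resp.\ in $s$. A finite limit point $y$ of $y_s$ as $s\to0$ would give $b_y\circ\varphi_1\le b_y$, hence bounded trajectories. So $y_s\to\infty$. Since $|w|^2\le|z|$ on $\overline\Ha$, we get $|z(y_s)|\asymp s^{-\alpha}$ for a rational $\alpha>0$.

Put $s(t):=\alpha\log(1+1/t)$, resp.\ $s(t):=\alpha/t$, and $\xi(t):=D_{t^{-\alpha}}(y_{s(t)})$. This is a bounded semialgebraic curve. Its limit $\xi\in\overline\Ha$ has $z(\xi)\ne0$. Fix $x\in\Ha$ and rescale:
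\[
\tilde x(t):=D_{t^{-\alpha}}(\varphi_t(x)),\qquad \tilde h(t):=h(\tilde x(t)),\qquad
\Phi_{s,t}:=D_{t^{-\alpha}}\circ\varphi_{t-s}\circ D_{s^\alpha}.
\]
Let $V(t):=|\rho(\tilde x(t),\xi(t))|\,\tilde h(t)^{-1/2}$. By \eqref{wolff}, only the motion of $\xi(t)$ can increase $V$. Since $1+|w|\lesssim1+|\rho|$ by \eqref{rho}, this motion changes $\rho$ by $O(t^{-1-\beta}(1+|\rho|))$ per unit time. Gronwall's inequality gives
\begin{equation}\label{lyap}
V(t)\lesssim1+\int_1^t s^{-1-\beta}\,\tilde h(s)^{-1/2}\,ds ,
\end{equation}
with a sum in the discrete case. By Julia's lemma $\tilde h(t)\gtrsim t^{-\alpha}$, and by \eqref{rho} $\tilde h\le|\rho|\le V^2$. Therefore $d(\tilde x(t),o)=O(\log t)$.

\step{Step 2. An alternative.}
We first discretize time. In the discrete case put $\delta:=1$, $t_k:=k$ and $F_k:=\varphi_1$.

In the continuous case put $t_k:=k^\delta$, with $\delta>0$ rational, and $\lambda_k:=t_{k+1}-t_k$. Let $G$ be the generator in the coordinates of $\B$. For each $\lambda>0$ and $y\in\B$, the equation $y'-\lambda G(y')=y$ has a unique solution $y'=J_\lambda(y)\in\B$, and $J_\lambda$ is holomorphic \cite{RS}. Put $F_k:=J_{\lambda_k}$. Fix $M>\alpha$ so large that eventually $d(\varphi_t(x),o)\le M\log t$. On the ball of radius $M\log t_k+1$ about $o$, both $G$ and $dG$ are bounded by a power of $t_k$ that does not depend on $\delta$. So, if $\delta$ is small and $d(y,o)\le M\log t_k$, the point $y':=\varphi_{\lambda_k}(y)$ satisfies
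\[
d(y',F_k(y))\le d(y'-\lambda_kG(y'),y)\le\lambda_k^2\,t_k^{O(1)}=O(k^{-3/2}).
\]
Likewise $d(\varphi_s(y),y)\to0$ uniformly for $0\le s\le\lambda_k$. Hence it suffices to study the times $t_k$.

In both cases the Claim applies to $G_k:=D_{t_{k+1}^{-\alpha}}\circ F_k\circ D_{t_k^\alpha}$ and $x_k:=\tilde x(t_k)$. By (i), $\tilde h(t)=t^{-\gamma+o(1)}$ for some real $\gamma$. If $\gamma>0$, then \eqref{lyap} yields
\[
|\rho(\tilde x(t),\xi(t))|\le t^{-\gamma/2+o(1)}+t^{-\beta+o(1)}\to0 .
\]
If $\gamma\le0$, then $V$ is bounded, so $\tilde x(t)$ is bounded in $\C^n$. If moreover $d(\tilde x(t),o)\to\infty$, then $\tilde h\to0$, and again $\rho(\tilde x(t),\xi(t))\to0$.

In these two situations $\xi\in\partial\Ha$ and $\tilde x(t)\to\xi$. All other rescaled trajectories stay at bounded distance from $\tilde x(t)$, so they have the same limit. Thus \eqref{main} holds with $A\equiv0$ and $c=2/z(\xi)$.

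By (ii), what remains is the \textsl{interior case}: there is a semialgebraic curve $u(k)\to x^\circ=(z^\circ,w^\circ)\in\Ha$ with
\begin{equation}\label{int}
d(G_k(u(k)),u(k))=O(k^{-1-\beta}).
\end{equation}
In Steps 3--5 we assume this, and we use new ball coordinates $p$ centred at $x^\circ$.

\step{Step 3. Reduction to a linear problem.}
Call a relatively compact sequence $(p_k)$ in $\B$ an \textsl{asymptotic orbit} of a sequence of holomorphic self-maps $(\Psi_k)$ if
\[
\sup_{k\ge m}d\bigl(p_k,\Psi_{k-1}\circ\dots\circ\Psi_m(p_m)\bigr)\to0\qquad(m\to\infty).
\]
The distance between two asymptotic orbits has a limit. The notion is unaffected if we change $p_k$ by $o(1)$, or change $\Psi_k$ by errors that are summable on each compact set.

Let $T_k$ and $T_k'$ be the transvections of $\B$ taking $0$ to $u(k)$ and to $G_k(u(k))$. Then $T_k\to\mathrm{id}$ and $T_{k+1}^{-1}\circ T_k'=\mathrm{id}+O(k^{-1-\beta})$. The map $K_k:=T_k'^{-1}\circ G_k\circ T_k$ fixes $0$, and the sequences $(\Phi_{t_k,t_{k+1}})$, $(G_k)$, $(K_k)$ have the same asymptotic orbits. These include the constant $0$, and therefore every rescaled trajectory.

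The linear contractions $L_k:=d(K_k)_0$ have the same asymptotic orbits as well. Indeed, along an asymptotic orbit of either $(K_k)$ or $(L_k)$ the norm $|p_k|$ converges. So $\Psi:=K_{k-1}\circ\dots\circ K_m$ satisfies $|\Psi(p_m)|\ge|p_m|-o(1)$ or $|d\Psi_0\,p_m|\ge|p_m|-o(1)$, uniformly in $k\ge m$. Equality in either form of the Schwarz lemma forces a map to be linear on the corresponding complex line. By Montel's theorem, $\Psi(p_m)-d\Psi_0\,p_m\to0$ uniformly in $k$, as required. In particular, if $(p_k)$ is an asymptotic orbit and $|\zeta|=1$, so is $(\zeta p_k)$.

\step{Step 4. Slow and fast components.}
Put $R_k:=(\mathrm{id}+k(\mathrm{id}-L_k))^{-1}$. Since $\|L_k\|\le1$, we have $\Re\la R_kv,v\ra\ge|R_kv|^2$. So $R_k$ is bounded and semialgebraic in $k$, and its limit $R$ satisfies the same inequality. It follows that $\ker R=\ker R^*$, so $R$ is invertible on its range $W=(\ker R)^\perp$. Let $\Pi$ be the orthogonal projection onto $W$ and $Y:=\mathrm{id}-(R|_W)^{-1}$. Then $\Re\la Yv,v\ra\le0$.

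Let $q_{k+1}=L_kq_k$ for $k\ge m$, with $|q_m|\le1$. Since $R_k(L_k-\mathrm{id})=(R_k-\mathrm{id})/k$,
\[
R_{k+1}q_{k+1}-R_kq_k=\tfrac1k(R-\mathrm{id})q_k+O(k^{-1-\beta}).
\]
Apply $(R|_W)^{-1}\Pi$. The vectors $c_k:=(R|_W)^{-1}\Pi R_kq_k=\Pi q_k+O(k^{-\beta})$ then satisfy $c_{k+1}=c_k+Yc_k/k+O(k^{-1-\beta})$. Hence
\begin{equation}\label{slow}
\Pi q_k=(k/m)^Y\,\Pi q_m+O(m^{-\beta})\qquad(k\ge m).
\end{equation}
Apply instead $\mathrm{id}-\Pi$, note that $(\mathrm{id}-\Pi)R_k=O(k^{-\beta})$, and sum over $l:=\lceil m^{1-\beta/2}\rceil$ terms. This gives
\begin{equation}\label{fast}
\frac1l\sum_{m\le k<m+l}(\mathrm{id}-\Pi)q_k=O(m^{-\beta/2}).
\end{equation}
For asymptotic orbits, \eqref{slow} and \eqref{fast} hold with errors $o(1)$.

Let $N\subset W$ be the sum of the eigenspaces of $Y$ with purely imaginary eigenvalues. It reduces $Y$, the operators $k^Y$ are unitary on $N$, and they tend to $0$ on $W\ominus N$. By \eqref{slow}, every asymptotic orbit satisfies
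\begin{equation}\label{slow2}
\Pi p_k=k^Yv+o(1)\quad\text{for some }v\in N.
\end{equation}
Conversely, $(k^Yv)$ is an asymptotic orbit for each $v\in N\cap\B$. This follows from \eqref{slow} with $q_m=m^Yv$, because $|q_k|\le|v|$. Put $Z:=Y/\delta$, so that $k^Y=t_k^Z$.

\step{Step 5. The frequency.}
We now regard asymptotic orbits as functions of $t\in I$. Let $p,q$ be two of them, and suppose that $p(t+T)-p(t)\to0$ for each fixed $T$. Apply $\varphi_{t-s}$ to the points $D_{s'^\alpha}(p(s'))$ and $D_{s^\alpha}(q(s))$, and let $t\to\infty$. Since $d(p(t),q(t))$ converges, we obtain
\begin{equation}\label{shift}
d\bigl(D_{\lambda^\alpha}(p(s')),q(s)\bigr)\ge d(p(s),q(s))-o(1)\quad\text{as }s\to\infty,\ s'/s\to\lambda>0 .
\end{equation}
Take $p\equiv0$. For a limit point $q^*$ of $q$, the function $\lambda\mapsto d(D_\lambda(0),q^*)$ is then minimal at $\lambda=1$, so $\Re\la q^*,E(0)\ra=0$. Replacing $q$ by $iq$, we conclude that
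\begin{equation}\label{orth}
\la q(t),E(0)\ra\to0\quad\text{for every asymptotic orbit }q .
\end{equation}
In particular $N\perp E(0)$.

Next take $p=t^Zv$ and $q=t^Zv'$, with $v,v'\in N\cap\B$. Let $s\to\infty$ in such a way that $s^Z\to\mathrm{id}$ on $N$. Then \eqref{shift} becomes $d(D_{\lambda^\alpha}(\lambda^Zv),v')\ge d(v,v')$. Differentiating at $\lambda=1$ shows that $\alpha E(v)+Zv$ is orthogonal to $N$ in the Kobayashi metric at $v$. As $v\in N$, this is Euclidean orthogonality. So, if $\Pi_N$ is the projection onto $N$,
\begin{equation}\label{Z}
Zv=-\alpha\,\Pi_NE(v).
\end{equation}

Let $\omega_\infty,\omega_0\in\partial\B$ correspond to $\infty$ and to $(0,0)$, and put $\sigma:=1-\la\omega_\infty,\omega_0\ra$. Then
\begin{equation}\label{coord}
z=z^\circ\,\frac{1-\la p,\omega_0\ra}{1-\la p,\omega_\infty\ra},\qquad
h=h(x^\circ)\,\frac{1-|p|^2}{|1-\la p,\omega_\infty\ra|^2}.
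\end{equation}
In homogeneous coordinates, $E$ has the eigenvectors $(1,\omega_\infty)$ and $(1,\omega_0)$, with eigenvalues $\frac12$ and $-\frac12$. It vanishes on their orthogonal complement for the form of signature $(1,n)$. Therefore
\[
2E(p)=\frac{1-\la p,\omega_0\ra}{\sigma}(\omega_\infty-p)-\frac{1-\la p,\omega_\infty\ra}{\overline\sigma}(\omega_0-p).
\]
Since $N\perp E(0)$, the vectors $\omega_\infty/\sigma$ and $\omega_0/\overline\sigma$ have the same projection $e$ onto $N$. For $v\in N$ we get $\Pi_NE(v)=i\,\Im\sigma\,\bigl(|\sigma|^{-2}v-\la v,e\ra e\bigr)$. By \eqref{Z},
\begin{equation}\label{theta}
\la t^Zv,e\ra=t^{i\theta}\la v,e\ra,\qquad\theta:=-\alpha\,\Im\sigma\,(|\sigma|^{-2}-|e|^2).
\end{equation}
Here $|e|<1/|\sigma|$. Otherwise $\omega_\infty,\omega_0\in N$ and $E(0)=0$, whereas $E$ has no zeros.

Now let $p$ be any asymptotic orbit. Apply Julia's lemma to $\zeta p$, $|\zeta|=1$, and use \eqref{coord}. If $k\ge m\to\infty$ and $k/m\to1$, then
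\[
|1-\zeta\la p_k,\omega_\infty\ra|\le|1-\zeta\la p_m,\omega_\infty\ra|+o(1).
\]
The logarithms of the two moduli have mean zero over $\zeta$. So equality holds in any limit, and $\la p_k-p_m,\omega_\infty\ra\to0$. We may thus replace $\la p_m,\omega_\infty\ra$ by its average over $m\le k<m+l$. By \eqref{fast}, \eqref{slow2}, \eqref{theta} and \eqref{orth},
\[
\la p(t),\omega_\infty\ra=\mu At^{i\theta}+o(1),\qquad\la p(t),\omega_0\ra=At^{i\theta}+o(1),
\]
where $A:=\sigma\la v,e\ra$ and $\mu:=\overline\sigma/\sigma$. For $p=\tilde x$, formula \eqref{coord} gives \eqref{main} with $c=2/z^\circ$.

If $\sigma$ is real, the right-hand side of \eqref{main} is $c+o(1)$, and we redefine $A\equiv0$, with arbitrary admissible $\mu,\theta$. Otherwise $\mu\ne1$ and $\theta\ne0$. The function $A(x)=\lim t^{-i\theta}\la\tilde x(t),\omega_0\ra$ is holomorphic by Vitali's theorem. It is invariant, and $|A|<1$. Finally, $A(D_{s^\alpha}(x^\circ))\to0$ as $s\to\infty$, because $0$ is an asymptotic orbit. So $A$ is not a non-zero constant. This proves Theorem~\ref{T1}, given the Claim.

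\bigskip
\noindent\textbf{Proof of the Claim.}
The sequence $(x_k)$ stays at bounded distance from an exact orbit, so we assume $x_{k+1}=G_k(x_k)$. We work in $\B$, with $o=0$.

A \textsl{Hardy field} is a field of germs of real functions at $+\infty$ that is closed under differentiation. Each of its elements has a limit in $[-\infty,+\infty]$, and it can be enlarged to contain the logarithms of its positive elements. In a Hardy field, $f_1=O(f_2)$ and $f_2\to0$ imply $f_1'=O(f_2')$. We need the following theorem.

\smallskip
\noindent\textit{Transfer theorem} \cite[Corollary 7]{ADH2}. \textit{If a finite system of algebraic differential equations and inequalities over $\R(t)$ has a solution in the field $\mathbb T$ of transseries, then it has a solution in a Hardy field containing $\R(t)$.}
\smallskip

Let $g(t)$ be either $t$ or $\log t$, and put $\eps:=g'/g$. Assume that
\begin{equation}\label{growth}
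d(x_k,0)=O(\log g(k)).
\end{equation}
Let $P_t$ be $G_t$ followed by the nearest point projection onto the ball $\{C(0,\cdot)\le g(t)^M\}$. The curvature is negative, so $P_t$ does not increase $d$. If the integer $M$ is large, then eventually $x_{k+1}=P_k(x_k)$, even if a constant is added to $g$.

Fix $\eta>0$. In Parts A--D we construct a curve $y$, whose real coordinates lie in a Hardy field, such that
\begin{equation}\label{shadow}
d(x_k,y(k))\le4\eta\log g(k)+O(1).
\end{equation}
For $u\in\B$, define $u^+\in\B$ by $u^+/\sqrt{1-|u^+|^2}=(1+\eta\eps)\,u/\sqrt{1-|u|^2}$. Then $d(u,u^+)\le\eta\eps$. By Brouwer's theorem, every continuous self-map $Q$ of $\B$ with relatively compact image has a point $u$ with $Q(u)=u^+$. When $\eps\to0$ and $C(0,u)\to\infty$,
\begin{equation}\label{plus}
C(0,u^+)=C(0,u)\bigl(1+(\eta+o(1))\eps\bigr),\qquad u^+-u=O\bigl(\eps\,C(0,u)^{-2}\bigr).
\end{equation}

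\step{Part A. Hahn series.}
Let $\K$ be the field of real Hahn series in the monomials $t^a$ if $g=t$, and in the monomials $t^a(\log t)^b$ if $g=\log t$. Here $a,b\in\R$ and $t$ is infinitely large. The field $\K$ is real closed and spherically complete, and it is a differential subfield of $\mathbb T$; see \cite[Chapter 3 and Appendix A]{ADH1}. The shift $S:=\exp(d/dt)$ is an automorphism of the ordered field $\K$. In $\K$, the symbol $o(1)$ denotes an infinitesimal.

For $a\in\K[i]$ put $\deg a:=\inf\{r\in\R:|a|\le g^r\}\in[-\infty,+\infty]$. If $\deg a\le0$, then $a$ is a complex number plus an element of negative degree. Termwise differentiation gives
\begin{equation}\label{deg}
\deg\frac{S^{-1}a-a}{\eps}\le\deg a,\qquad
S^{-1}a=a\bigl(1-(\deg a+o(1))\eps\bigr)\ \text{ if $\deg a$ is finite}.
\end{equation}
Let $\B_\K$ be the unit ball of $\K[i]^n$. Substituting $t,g\in\K$ in the definition of $P_t$, we obtain a self-map $P$ of $\B_\K$. By the Tarski--Seidenberg principle, it does not increase $C$. Put $\Psi:=S^{-1}\circ P$. We look for $y\in\B_\K$ with
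\begin{equation}\label{formal}
\sinh d(\Psi(y),y)\le2\eta\eps,\qquad\text{where }\sinh d:=\sqrt{C^2-1}.
\end{equation}

\step{Part B. A complete tree.}
On the set of $x\in\B_\K$ with $\deg C(0,x)<\infty$, put $d_T(x,x'):=\deg C(x,x')$. Let $\mathcal T$ be the quotient by $d_T=0$. The triangle inequality and Gromov's four point inequality for $\B$ are multiplicative inequalities for $C$, with real constants. They hold over $\K$, and the constants have degree $0$. Also, segments of $\B_\K$ map onto geodesics of $\mathcal T$. Hence $\mathcal T$ is an $\R$-tree.

It is complete. Let $x_j=(z_j,w_j)$ be a Cauchy sequence, in Siegel coordinates. Then $\deg h(x_j)$ tends to some $r\in\R$, and there are $r_j\downarrow r$ with $\deg\rho(x_j,x_l)\le r_j$ for $l\ge j$. By \eqref{rho}, $\deg|w_l-w_j|\le r_j/2$. Spherical completeness gives $w$ with $\deg|w-w_j|\le r_j/2$ for all $j$. After a Heisenberg translation, $w=0$. Then $\deg(\Im z_l-\Im z_j)\le r_j$ for $l\ge j$, so there is $v\in\K$ with $\deg(v-\Im z_j)\le r_j$ for all $j$. The sequence converges in $\mathcal T$ to $(g^r+iv,0)$.

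\step{Part C. Solution of \eqref{formal}.}
Suppose that \eqref{formal} has no solution. We attach a subtree to each point of $\mathcal T$.

Take a representative $x$, and let $T_x$ be the M\"obius involution of $\B_\K$ exchanging $0$ and $x$. Brouwer's theorem, transferred to $\K$, gives $u$ with $T_{Sx}\circ P\circ T_x(u)=u^+$. Put
\[
a:=T_x(u),\qquad u^*:=S^{-1}u^+,\qquad r:=d_T(x,a)=\deg C(0,u).
\]
Then $\Psi(a)=T_x(u^*)$, and $r$ is finite because $d_T(0,\Psi(a))\le M$. If $r=0$, then $S^{-1}u^+-u^+=o(\eps)$ by \eqref{deg}, and $a$ solves \eqref{formal}. So $r>0$. Since $u$ is a constant vector plus a term of negative degree, \eqref{plus} and \eqref{deg} give
\begin{equation}\label{star}
C(0,u^*)=C(0,u)\bigl(1+(\eta-r+o(1))\eps\bigr),\qquad\deg\frac{|u^*-u|}\eps<-2\kappa
\end{equation}
for some $0<\kappa<\min\{r,\eta\}$. Using the Gromov product in $\mathcal T$, define
\[
\Sigma(x):=\{b\in\mathcal T:(a\cdot b)_x\ge\kappa\}.
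\]
This is a closed subtree. It does not contain $x$, and it contains the closed ball of radius $r-\kappa$ about $a$. For $b=T_x(v)$ we have $\deg(1-\la u,v\ra)=-2(a\cdot b)_x$. So \eqref{star} shows that $\Psi(a)\in\Sigma(x)$. For $b\notin\Sigma(x)$ it shows that $|1-\la u^*,v\ra|=|1-\la u,v\ra|(1+o(\eps))$, and hence
\begin{equation}\label{away}
C(\Psi(a),b)=C(a,b)\bigl(1+(\eta-r+o(1))\eps\bigr).
\end{equation}

Any two of these subtrees meet. Suppose $\Sigma(x)\cap\Sigma(x')=\emptyset$, and mark the data of $x'$ with primes. Two applications of \eqref{away} give
\[
C(\Psi(a),\Psi(a'))=C(a,a')\bigl(1+(2\eta-r-r'+o(1))\eps\bigr).
\]
On the other hand,
\[
C(\Psi(a),\Psi(a'))\le S^{-1}C(a,a')=C(a,a')\bigl(1-(d_T(a,a')+o(1))\eps\bigr).
\]
So $d_T(a,a')\le r+r'-2\eta<(r-\kappa)+(r'-\kappa')$. The two balls about $a$ and $a'$ therefore meet, a contradiction.

Let $\pi(x)$ be the point of $\Sigma(x)$ nearest to $0$. Then $d_T(0,\pi(x))\le M$. The points $\pi(x)$ and $\pi(x')$ lie on the segment from $0$ to any common point of $\Sigma(x)$ and $\Sigma(x')$, and the farther of the two belongs to both subtrees. Thus the points $\pi(x)$ form a chain of bounded length. By completeness it has a supremum $x^*$, which lies in every $\Sigma(x)$. This contradicts $x^*\notin\Sigma(x^*)$. So \eqref{formal} has a solution $y$.

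\step{Part D. From series to functions.}
This solution satisfies $C(0,y)\le g^{M+1}$ and $\sinh d(P(y),Sy)\le(2\eta+o(1))\eps$. Put $m:=2M+4$ and $\hat y:=\sum_{j\le m}y^{(j)}/j!$. Since $|y|<1$, we have $Sy-\hat y=O(t^{-m-1})$. Hence
\[
|y|<1,\qquad|\hat y|<1,\qquad C(0,y)\le g^{M+1},\qquad\sinh d(P(y),\hat y)\le3\eta\eps .
\]
These conditions are semialgebraic in $t,g,y,y',\dots,y^{(m)}$. If $g=\log t$, we treat $g$ as a further unknown, subject to $g'=1/t$. By the transfer theorem, the conditions have a solution in a Hardy field, again denoted by $y$. At worst $g$ changes by an additive constant. A bounded germ in a Hardy field satisfies $y^{(j)}=O(t^{-j})$, so $y(t+1)-\hat y(t)=O(t^{-m-1})$. Thus eventually $d(P_t(y(t)),y(t+1))\le4\eta\eps(t)$. Summation gives \eqref{shadow}.

\step{Part E. Conclusion.}
The functions $\log h$ and $d(\cdot,0)$ are Lipschitz with respect to $d$. Along $y$, their quotients by $\log g$ have limits. Since $\eta$ is arbitrary, \eqref{growth} implies that $\log h(x_k)/\log g(k)$ and $d(x_k,0)/\log g(k)$ converge. With $g=t$, this proves (i).

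For (ii), suppose that $(x_k)$ has a relatively compact subsequence. We first show:
\begin{equation}\label{sub}
\parbox{0.85\textwidth}{if \eqref{growth} holds, then for each $\eta>0$ there is a relatively compact curve $u(t)$ in $\B$ with $d(G_t(u(t)),u(t))\le\eta\eps(t)$ for large $t$.}
\end{equation}
The limit of $d(x_k,0)/\log g(k)$ is now $0$, so $1-|x_k|=g(k)^{o(1)}$. Choose $u(t)$, semialgebraic in $(t,g(t))$, with $P_t(u(t))=u(t)^+$. Its real coordinates lie in the real closure of the Hardy field $\R(t,g)$. In that field, a germ tending to $0$ is $O(g^{-\beta})$ and has derivative $O(\eps g^{-\beta})$.

Suppose $|u(t)|\to1$. Then $u(k+1)-u(k)^+=O(\eps g^{-\beta})$. Put
\[
U_k:=|1-\la x_k,u(k)\ra|\big/\sqrt{1-|x_k|^2}=g(k)^{o(1)}.
\]
The inequality $C(x_{k+1},u(k)^+)\le C(x_k,u(k))$ and \eqref{plus} give $U_{k+1}\le U_k(1-(\eta+o(1))\eps(k))$. So $U_k\le g(k)^{-\eta+o(1)}$, a contradiction. Hence $u(t)$ is relatively compact. Then the projection plays no role, $G_t(u(t))=u(t)^+$, and \eqref{sub} follows.

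For $R\ge1$, let $u(R,t)$ be a semialgebraic choice of a minimum point of $d(G_t(x),x)$ on $\{C(0,x)\le R\}$. Put
\[
f(R):=\lim_{t\to\infty}t\,\sinh d\bigl(G_t(u(R,t)),u(R,t)\bigr)\in[0,+\infty].
\]
This function is semialgebraic and non-increasing. By \eqref{sub} with $g=t$, it tends to $0$. So $f(R)\le R^{-\beta}$ for large $R$. There is a semialgebraic, hence polynomially bounded, threshold $T(R)\ge1$ with two properties. For $t\ge T(R)$ the minimum is at most $2R^{-\beta}/t$. On the same interval each real coordinate of $u(R,\cdot)$ is monotone, with oscillation at most $R^{-2}$.

The second property gives $\sum_{k\ge T(R)}d(u(R,k),u(R,k+1))\le2n$. Compare $x_k$ with $u(R,k)$ from the time $\lceil T(R)\rceil$ on. For $k\ge T(R)$ we get, uniformly in large $R$,
\[
d(x_k,0)=O(\log R+R^{-\beta}\log k).
\]
The choice $R=(\log k)^{1/\beta}$ shows that \eqref{growth} holds with $g=\log t$. Now \eqref{sub} gives $f(R)=0$ for some $R$. The curve $u(R,\cdot)$ is semialgebraic, so its displacement, being $o(1/t)$, is $O(t^{-1-\beta})$. This proves (ii). \qed

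\section{Proof of Theorem \ref{T2}}

\step{The rational case.}
We keep the notation of Section 2. The additional tool is analytic continuation in the scale. For $r\in\C\setminus\{0\}$ put $\Delta_r(z,w):=(r^2z,rw)$ and $X_r:=\Delta_r^{-1}\circ X\circ\Delta_r$. Let $q:=2/\alpha$, so that the scale $r$ corresponds to the time $t=r^q$.

Let $\Gamma$ be the set of pairs $(x,v)\in\Ha\times\C^n$ for which there is a convergent Puiseux series $y(r)$ with
\[
y(r)\to x,\qquad r^qX_r(y(r))\to v\qquad(r\to+\infty).
\]
Passing to the limit in the lemmas of Schwarz--Pick and Julia and in \eqref{wolff}, we get, for $(x,v),(x',v')\in\Gamma$,
\begin{equation}\label{mono}
dC_{(x,x')}(v,v')\le0,\qquad dh_x(v)\ge0,\qquad d(b_\xi)_x(v-\alpha E(x))\le0 .
\end{equation}
Since $X$ is rational, we may substitute $e^\zeta r$ for $r$ in the series $X_r(y(r))$, for any $\zeta\in\C$. The series $\Delta_{e^\zeta}\,y(e^\zeta r)$ then shows that
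\begin{equation}\label{hom}
(x,v)\in\Gamma,\quad\Delta_{e^\zeta}x\in\Ha\quad\Longrightarrow\quad(\Delta_{e^\zeta}x,\,e^{-q\zeta}\Delta_{e^\zeta}v)\in\Gamma .
\end{equation}

No pair in $\Gamma$ has $v=0$. Otherwise, by \eqref{mono} and \eqref{hom}, the function $\lambda\mapsto b_\xi(D_\lambda(x))$ would be non-decreasing. But it tends to $+\infty$ as $\lambda\to0$, because $z(\xi)\ne0$.

Next, $\Gamma$ contains a \textsl{radial} pair, that is, one with $v=x$ in the original coordinates of $\B$. Put $\eps:=r^{-q}$. By Brouwer's theorem, resp.\ by the existence of resolvents, there is a semialgebraic $y(r)\in\B$ which $\Delta_r^{-1}\circ\varphi_1\circ\Delta_r$ sends to $(1+\eps)y(r)$, resp.\ at which the field $X_r$ equals $\eps y(r)$. Suppose $|y(r)|\to1$. Then this displacement lowers $\log(1-|y|^2)$ by an amount much larger than $\eps$. Since $h$ cannot decrease, $y(r)\to\tau$. Since $\xi\ne\tau$, the displacement raises $\log b_{\xi(t)}$ by an amount much larger than $\eps$. Near $\tau$, the dilation in \eqref{wolff} changes $\log b_{\xi(t)}$ only by $O(\eps)$. This contradicts \eqref{wolff}. So $y(r)$ converges in $\B$ and gives a radial pair.

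Let $((z,w),(v_1,v_2))\in\Gamma$. Take $\zeta=i\pi j+i\phi$ in \eqref{hom}, with $j\in\mathbb Z$ and $\phi$ real. By \eqref{mono},
\begin{equation}\label{sign}
\Re\Bigl[e^{-i\pi qj}\bigl(e^{i(2-q)\phi}v_1-2e^{-iq\phi}\la v_2,w\ra\bigr)\Bigr]\ge0\quad\text{whenever }\Re(e^{2i\phi}z)>|w|^2 .
\end{equation}

Suppose that $q$ is not an even integer. Then $e^{-i\pi q}$ is a root of unity other than $1$. Summing over $j$, we see that equality holds in \eqref{sign}. So $dh(v)=0$ on $\Gamma$. If also $q\ne1$, the four numbers $\pm q,\pm(2-q)$ are distinct, and $v_1=\la v_2,w\ra=0$. Then $v$ is tangent to a level set of $C(\cdot,o)=|z+1|/(2\sqrt h)$. This is impossible for a radial pair with $v\ne0$. Hence $q=1$.

Suppose that $q$ is even. Then $\Gamma$ is invariant under $\iota:=\Delta_{-1}$. The derivative of $C(\lambda x,\iota(\lambda x))$ at $\lambda=1$, in the coordinates of $\B$, is positive unless $\iota x=x$. By \eqref{mono}, a radial pair therefore has $w=0$, $v_2=0$ and $v_1\ne0$. Now \eqref{sign} says that $\Re(e^{i(2-q)\phi}v_1)\ge0$ on an interval of length $\pi/2$. So $q\le4$. We have proved that $\alpha\in\{2,1,\frac12\}$.

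It remains to exclude oscillation in the interior case. There \eqref{int} gives $(x^\circ,\alpha E(x^\circ))\in\Gamma$. In the discrete case this is immediate. In the continuous case let $y:=D_{t_k^\alpha}(u(k))$ and $y':=F_k(y)$. In Siegel coordinates the resolvent equation reads
\[
y'-y=\lambda_k\,\frac{z(y)+1}{z(y')+1}\,X(y').
\]
The assertion follows, because the fraction tends to $1$ and $\lambda_k/t_k\asymp1/k$.

As $dh(E)=h>0$, the number $q$ is even. So $(\iota x^\circ,\alpha E(\iota x^\circ))\in\Gamma$ too. The holomorphic derivative of $\log C^2$ along $E$ in the first variable is
\[
\Lambda(x,x'):=\frac{z-\la w,w'\ra}{\rho(x,x')}-\frac{z-|w|^2}{2h(x)}.
\]
Since $E$ generates isometries, \eqref{mono} and \eqref{hom} give $\Re[(e^{-q\zeta}-1)\Lambda(\Delta_{e^\zeta}x^\circ,\iota x^\circ)]\le0$ for all small $\zeta\in\C$. Hence $\Lambda(x^\circ,\iota x^\circ)=0$. Its imaginary part shows that $w^\circ=0$ or $\Im z^\circ=0$. In either case the equation $\Lambda(x^\circ,x')=0$ reduces to $z'=z^\circ$. By \eqref{orth}, every limit point $x'$ of a rescaled trajectory satisfies this equation. This proves (a).

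\step{The smooth case.}
It suffices to treat the iterates of $F=(F_1,F_2):=\varphi_1$. Indeed, the convergence along integer times is locally uniform by Montel's theorem, so it extends to real times. Fix an orbit $x_k=(z_k,w_k)$. We must show that $z_k/k^\alpha$ has a non-zero limit independent of the orbit.

In the coordinates $u=1/z$, $v=w/z$ near $\tau$, the domain is $\Re u>|v|^2$. Since $F$ is parabolic, its linear part is $(u,v)\mapsto(u,Bv+ue)$ for a matrix $B$ and a vector $e$. So, for bounded $w$ and $z\to\infty$,
\begin{equation}\label{exp}
F(z,w)=\Bigl(z+p(w)+\frac{p_1(w)}z,\ Bw+e+\frac{p_2(w)}z\Bigr)+O(|z|^{-2}),
\end{equation}
with polynomials $p,p_1,p_2$. Julia's lemma gives
\begin{equation}\label{jul}
\Re p(w)\ge|Bw+e|^2-|w|^2 .
\end{equation}
Averaging over circles, we get $\|B\|\le1$. Let $\Pi$ now denote the orthogonal projection onto $W:=\ker(\mathrm{id}-B)$. The range of $\mathrm{id}-B$ is $W^\perp$. Put $e_0:=\Pi e$. If $e_0=0$, we conjugate by a Heisenberg translation to get $e=0$, and we put $a:=p(0)$. Then $\Re a\ge0$.

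\smallskip\noindent\textit{Case 1: $e_0=0$, $\Re a=0$, $a\ne0$.}
For large $H$ the points $y_k:=(H+ak,0)$ satisfy $d(F(y_k),y_{k+1})\lesssim1/(k\sqrt H)$, uniformly in $H$. Fix $H$ so large that $C(x_k,y_k)=O(k^{1/4})$. Then $h(x_k)=O(k^{1/2})$ and $z_k+H-ak=\rho(x_k,y_k)=O(k^{1/2})$. So $z_k\sim ak$.

\smallskip\noindent\textit{Case 2: $e_0=0$, and either $\Re a>0$ or $a=0$.}
If $\Re a>0$, put $\alpha:=1$, $z^\circ:=a$ and $w^*:=0$.

If $a=0$, then \eqref{jul} gives $p=0$ on $W$. Let $z\to\infty$ along rays in Julia's inequality. We find that $p_1(w)-2\la p_2(w),w\ra$ is real and non-negative on $W$. It has degree at most one in $\overline w$, hence also in $w$. So it attains its minimum on $W$, and $\Pi p_2=0$ at a minimum point. Move that point to $0$ by a Heisenberg translation, which keeps $e=0$ and $a=0$. Choose $w^*$ with $(\mathrm{id}-B)w^*=p_2(0)$. By \eqref{jul}, $dp(0)=0$. So, with $a_1:=p_1(0)$,
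\[
F(z,w^*/z)=(z+a_1/z,\ w^*/z)+O(|z|^{-2}).
\]
The function $F_1(z,0)-z=a_1/z+O(|z|^{-2})$ has real part at least $|F_2(z,0)|^2$. It is not identically zero, since $F$ has no fixed point. By Harnack's inequality, $a_1>0$; this is the argument of Burns and Krantz \cite{BuK}. Put $\alpha:=\frac12$ and $z^\circ:=\sqrt{2a_1}$.

Fix $\zeta$ with $\Re\zeta>0$. For $k\ge m$ put $y_k:=(\zeta_k,w^*/\zeta_k)$, where
\[
\zeta_k:=m\zeta+a(k-m)\ \text{ if }\alpha=1,\qquad\zeta_k:=\sqrt{m\zeta^2+2a_1(k-m)}\ \text{ if }\alpha=\tfrac12 .
\]
Then $d(F(y_k),y_{k+1})=O(k^{-5/4})$, uniformly in large $m$. So the sequence $D_{k^{-\alpha}}(x_k)$ is relatively compact in $\Ha$. Each of its limit points $x^*$ satisfies
\[
d(x^*,(z^\circ,0))\le\limsup_{k\to\infty}d\bigl(D_{k^{-\alpha}}(x_k),(z^\circ,0)\bigr)\le d(x^*,(\zeta,0))
\]
for all $\zeta$. The unique point of $\{w=0\}$ nearest to $x^*$ is $(z(x^*),0)$. Hence $z_k\sim z^\circ k^\alpha$.

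\smallskip\noindent\textit{Case 3: $e_0\ne0$.}
Give $u$ weight $2$ and $v$ weight $1$. Up to terms of weight $4$, the first component of $F$ in these coordinates is $u+q_2(v)$ plus terms of weight $3$. Here $-q_2$ is the quadratic part of $p$. By \eqref{jul}, the real quadratic form $|w|^2-|Bw|^2-\Re q_2(w)$ is non-negative. Hence $q_2=0$ on $W$, and $W$ lies in the radical of this form and of $q_2$. So, for fixed $w^*$, uniformly for $w\in W$ with $(z,w+w^*)\in\Ha$ and $|z|$ large,
\[
F(z,w+w^*)=\bigl(z+P(z,w)+O(1),\ w+Bw^*+Q(z,w)+O(|z|^{-1/2})\bigr).
\]
Here $P,Q$ are polynomials in $1/z$ and $w$ that do not depend on $w^*$. They satisfy $P\circ\Delta_r=rP$, $Q\circ\Delta_r=Q$ and $Q(\infty,w)=e$.

Julia's inequality at $\Delta_r(z,w)$, $r\to+\infty$, gives $\Re(P-2\la Q,w\ra)\ge0$. This expression is odd in $w$, so it vanishes. Thus $P-2\la Q,w\ra$ does not depend on $z$. Separating the terms containing $\overline w$, we find $\Pi Q=e_0$ and $P=2\la w,e_0\ra$.

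Choose $w^*\in W^\perp$ with $(\mathrm{id}-B)w^*=(\mathrm{id}-\Pi)Q(|e_0|^2,e_0)$. For large $H$ define $y_k=(\zeta_k,\omega_k)$ by $\omega_k:=ke_0+w^*$, $\zeta_0:=H+|w^*|^2$ and
\[
\zeta_{k+1}:=F_1(y_k)-2\la f_k,\omega_{k+1}\ra-|f_k|^2,\qquad f_k:=F_2(y_k)-\omega_{k+1}.
\]
Then $h(y_{k+1})=h(F(y_k))\ge H$ and $d(F(y_k),y_{k+1})\le|f_k|/\sqrt H$. Moreover, uniformly in $H$,
\[
f_k=(\mathrm{id}-\Pi)\bigl[Q(\zeta_k,ke_0)-Q(|e_0|^2,e_0)\bigr]+O\bigl(1/(k+1)\bigr).
\]
Since $Q$ is bounded on $\Ha$, both $f_k$ and $\la f_k,\omega_{k+1}\ra$ are bounded. So $\zeta_{k+1}=\zeta_k+2k|e_0|^2+O(1)$. For $k\ge H$ this gives $\zeta_k=|e_0|^2k^2+O(k)$, and then $f_k=O(1/k)$ and $h(y_k)=O(k)$.

Fix $H$ so large that $C(x_k,y_k)=O(k^{1/4})$. Then $\rho(x_k,y_k)=O(k^{1/2}h(y_k))=O(k^{3/2})$. By \eqref{rho}, $w_k=ke_0+O(k^{3/4})$, and hence $z_k=|e_0|^2k^2+O(k^{7/4})$. This proves (b). \qed

\medskip
The maps $(z+1/z,w)$, $(z+1,w)$ and, for $n=2$, $(z+2w+1,w+1)$ show that all three rates occur. For $n=2$, the rational map $(z+1,w^3/z)$ satisfies (a) but not (b). Among algebraic maps every rational $\alpha\ge\frac12$ occurs, as $z\mapsto z+(z+1)^{1-1/\alpha}$ shows.

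\section{Proof of Theorem \ref{T3}}

It suffices to take $n=2$, since zero components can be appended to the generator or to the map. Fix a small $b>0$ and put $a:=1-b^2+3ib$. On $\Ha$ we have $|w/\sqrt z|<1$, so the functions
\[
r:=\frac{\sqrt z\,\sqrt{a+b^2w^2/z}-bw}{a},\qquad\omega:=\frac wr-b,\qquad m:=1+3ib+b\omega
\]
are holomorphic and algebraic. They satisfy $r=\sqrt z\,(1+O(b))$ and
\begin{equation}\label{param}
z=r^2(1+b^2+3ib+2b\omega),\qquad w=r(b+\omega).
\end{equation}
Define
\[
X=(X_1,X_2):=\Bigl(m(1+b\omega),\ \frac{m\omega}{2r}\Bigr).
\]
Let $\phi:=2\arg r$. Then $dh(X)=\Re\bigl[m\bigl(1+b\omega-e^{-i\phi}\omega(b+\overline\omega)\bigr)\bigr]$. Expanding $h$ by \eqref{param}, one checks the identity
\[
dh(X)=\frac{h}{|r|^2}\Re(me^{-i\phi})+(1-\cos\phi)\Bigl(|m|^2(1+\cos\phi)+b\Re\bigl[me^{-i\phi}(b+\overline\omega)\bigr]\Bigr).
\]
On $\Ha$ we have $m=1+O(b)$ and $|\phi|\le\pi/2+O(b)$, while $|\omega|$ and $h/|r|^2$ are at most $1+O(b)$. Let $b$ be small. If $\cos\phi\ge\frac12$, both terms are non-negative. Otherwise the second is at least $\frac14$ and the first is at least $-O(b)$. So $dh(X)\ge0$. Since $X$ is bounded on each set $\{h\ge\mathrm{const}>0\}$, it generates a continuous semigroup.

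The field $b(\omega^2+3i\omega-1)$ generates a group of elliptic automorphisms of $\D$. Let $\omega(t)\in\D$ be a non-constant solution of $2t\,\omega'=b(\omega^2+3i\omega-1)$. It runs around a circle, periodically in $\log t$. Differentiation shows that
\[
x(t):=\bigl(t\,(1+b^2+3ib+2b\,\omega(t)),\ \sqrt t\,(b+\omega(t))\bigr),\qquad t\ge1,
\]
is a trajectory of $X$, with $r=\sqrt t$ and $h(x(t))=t(1-|\omega(t)|^2)\asymp t$. So the semigroup is parabolic, with Denjoy--Wolff point $\infty$. The argument of $z(x(t))$ has no limit, so $A\not\equiv0$.

For the discrete example put
\[
F(z,w):=(z,w)+X(z+1,w)+\bigl(M(z+1)^{-1/2},0\bigr).
\]
Then $h\circ F-h\ge M\Re(z+1)^{-1/2}-|X_2(z+1,w)|^2\ge0$ if $M$ is large. So $F$ is an algebraic self-map of $\Ha$. Also $F(x(k))-x(k+1)=(O(k^{-1/2}),O(k^{-3/2}))$, whence $d(F(x(k)),x(k+1))=O(k^{-3/2})$. For large $j$, the orbit of $x(j)$ therefore stays uniformly as close as we wish to $(x(k))_{k\ge j}$. So $F$ is parabolic, and this orbit has no definite slope. \qed

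\begin{thebibliography}{99}

\bibitem{Abate} M. Abate, Iteration Theory of Holomorphic Maps on Taut Manifolds. Mediterranean Press, Rende, 1989.

\bibitem{ADH1} M. Aschenbrenner, L. van den Dries, and J. van der Hoeven, Asymptotic Differential Algebra and Model Theory of Transseries. Ann. of Math. Stud. 195, Princeton University Press, 2017.

\bibitem{ADH2} M. Aschenbrenner, L. van den Dries, and J. van der Hoeven, The theory of maximal Hardy fields. arXiv:2408.05232.

\bibitem{Bayart1} F. Bayart, The linear fractional model on the ball. Rev. Mat. Iberoam. \textbf{24} (2008), 765--824.

\bibitem{Bayart2} F. Bayart, Parabolic composition operators on the ball. Adv. Math. \textbf{223} (2010), 1666--1705.

\bibitem{Betsakos} D. Betsakos, On the asymptotic behavior of the trajectories of semigroups of holomorphic functions. J. Geom. Anal. \textbf{26} (2016), 557--569.

\bibitem{BK} T. Bewley and E. Kohlberg, The asymptotic solution of a recursion equation occurring in stochastic games. Math. Oper. Res. \textbf{1} (1976), 321--336.

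\bibitem{BCR} J. Bochnak, M. Coste, and M.-F. Roy, Real Algebraic Geometry. Springer, Berlin, 1998.

\bibitem{BS} P. S. Bourdon and J. H. Shapiro, Cyclic phenomena for composition operators. Mem. Amer. Math. Soc. \textbf{125} (1997), no. 596.

\bibitem{BCD} F. Bracci, M. D. Contreras, and S. D\'{\i}az-Madrigal, Classification of semigroups of linear fractional maps in the unit ball. Adv. Math. \textbf{208} (2007), 318--350.

\bibitem{BCDGZ} F. Bracci, M. D. Contreras, S. D\'{\i}az-Madrigal, H. Gaussier, and A. Zimmer, Asymptotic behavior of orbits of holomorphic semigroups. J. Math. Pures Appl. \textbf{133} (2020), 263--286.

\bibitem{BuK} D. M. Burns and S. G. Krantz, Rigidity of holomorphic mappings and a new Schwarz lemma at the boundary. J. Amer. Math. Soc. \textbf{7} (1994), 661--676.

\bibitem{CCR} M. D. Contreras, F. J. Cruz-Zamorano, and L. Rodr\'{\i}guez-Piazza, The slope problem in discrete iteration. arXiv:2406.08389.

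\bibitem{CDG} M. D. Contreras, S. D\'{\i}az-Madrigal, and P. Gumenyuk, Slope problem for trajectories of holomorphic semigroups in the unit disc. Comput. Methods Funct. Theory \textbf{15} (2015), 117--124.

\bibitem{EJ} M. Elin and F. Jacobzon, Parabolic type semigroups: asymptotics and order of contact. arXiv:1309.4002.

\bibitem{ES} M. Elin and D. Shoikhet, Boundary behavior and rigidity of semigroups of holomorphic mappings. Anal. Math. Phys. \textbf{1} (2011), 241--258.

\bibitem{Kelgiannis} G. Kelgiannis, Trajectories of semigroups of holomorphic functions and harmonic measure. J. Math. Anal. Appl. \textbf{474} (2019), 1364--1374.

\bibitem{MS} J. W. Morgan and P. B. Shalen, Valuations, trees, and degenerations of hyperbolic structures, I. Ann. of Math. \textbf{120} (1984), 401--476.

\bibitem{Ostapyuk} O. Ostapyuk, On convergence to the Denjoy--Wolff point in the parabolic case. arXiv:1305.5353.

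\bibitem{RS} S. Reich and D. Shoikhet, Nonlinear Semigroups, Fixed Points, and Geometry of Domains in Banach Spaces. Imperial College Press, London, 2005.

\end{thebibliography}
\end{document}
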